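# Side B of the probe method: the sharp blow-up rate, grazing needles and mixed obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Side B of Ikehata's probe method says that the indicator sequence diverges when the needle penetrates the obstacle. We find the exact rate. If the probing solutions approximate the point source outside a tube of radius $\delta$ around the needle, the indicator has modulus at least $\exp\exp((\pi\ell/2-o(1))/\delta)$, where $\ell$ is the depth of penetration. The constant $\pi/2$ is attained, and this gives a formula for the entry point from a single needle. We also determine exactly for which needles Side B holds, settling the grazing case and the case of mixed boundary conditions. The results hold for every wave number, every dimension $m\ge2$, Lipschitz boundaries and bounded complex impedances.

## 1. Introduction

### 1.1 Setting

Fix $m\ge2$ and $k\ge0$. A *solution* is a solution of $(\Delta+k^2)v=0$. Let $G$ be the standard fundamental solution and $G_z=G(\cdot-z)$.

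Let $\Omega\subset\mathbb R^m$ be a bounded Lipschitz domain. Let $D$ be a nonempty Lipschitz open set with $\overline D\subset\Omega$ and $E=\Omega\setminus\overline D$ connected. Let $\Gamma_+,\Gamma_-$ be relatively open subsets of $\partial D$, each the complement in $\partial D$ of the closure of the other. Either may be empty. For $\lambda\in L^\infty(\Gamma_+;\mathbb C)$ consider the weak form of

$$
(\Delta+k^2)u=0\ \text{in }E,\quad \partial_\nu u+\lambda u=0\ \text{on }\Gamma_+,\quad u=0\ \text{on }\Gamma_-,\quad u=f\ \text{on }\partial\Omega, \tag{1}
$$

where $\nu$ points out of $D$. We assume only that the Dirichlet-to-Neumann maps $\Lambda_D$ and $\Lambda_0$ (no obstacle) are defined. That is, $f=0$ implies $u=0$, and $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. The setting of [2] is the case $\Gamma_-=\emptyset$, $\operatorname{Im}\lambda\ge c>0$, $m\in\{2,3\}$. For a solution $v\in H^1(\Omega)$ with trace $f$, put

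$$I(v)=\operatorname{Re}\langle(\Lambda_0-\Lambda_D)f,\bar f\rangle .$$

A *needle* with tip $x\in\Omega$ is an injective polygonal path $\gamma:[0,L]\to\overline\Omega$ with $\gamma(0)=x$, $\gamma([0,L))\subset\Omega$ and $\gamma(L)\in\partial\Omega$. We parametrize it by arclength **from the tip** and write $\sigma=\gamma([0,L])$.

A *needle sequence* is a sequence of solutions $v_n\in H^1(\Omega)$ with $v_n\to G_x$ in $H^1_{\rm loc}(\Omega\setminus\sigma)$, or equivalently locally uniformly there. If $\sigma\cap\overline D=\emptyset$, then $I(v_n)$ converges to a number $\mathcal I(x)$ that does not depend on the needle. This is the indicator function of Side A.

A needle is *blocked* if $x\in\overline D$ or $\sigma\cap D\ne\emptyset$. It is *grazing* if it meets $\partial D$ but is not blocked.

### 1.2 Previous results

Side B, introduced by Ikehata in [1], asserts that $I(v_n)$ diverges for every needle sequence of a blocked needle.

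* Theorem B of [2] proves it for impedance obstacles when $k$ and $\|\lambda\|_\infty$ are small.
* The best result I know is Ikehata's 2026 paper [7], which builds on [4] and removes both smallness conditions. It assumes $m=3$, $C^{1,1}$ boundaries, and either a Lipschitz impedance on all of $\partial D$ or a sound-soft condition on all of $\partial D$.
* For disjoint sound-hard and sound-soft obstacles with $C^2$ boundaries, a version of Side B is proved in [6] for small $k$.

These theorems give no rate. They also leave out grazing needles; see the remarks after Theorem B in [2] and after Theorem 2.4 in [5]. I know of no result for needles that cross boundaries of both types.

### 1.3 New results

Define the *depth* and the *contact set* of a needle by

$$\ell=\sup\big(\{0\}\cup\{s:\gamma(s)\in D\}\big),\qquad F=\gamma([\ell,L])\cap\partial D .$$

Coming from $\partial\Omega$, the needle touches $\partial D$ at the points of $F$ up to the moment it first enters $D$, and $\ell$ is the length that then remains. The arc $\gamma([\ell,L])$ misses $D$. The needle is blocked exactly when $\gamma(\ell)\in\partial D$, and $F=\emptyset$ exactly when $\sigma\cap\overline D=\emptyset$. The following theorem therefore covers every needle not covered by Side A.

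**Theorem 1 (classification).**

(a) *If the needle is blocked and $F\subset\Gamma_\pm$, then $I(v_n)\to\pm\infty$ for every needle sequence.*

(b) *Let the needle be grazing, with $F\subset\Gamma_\pm$, and let $(a_n)$ be a real sequence. There is a needle sequence with $I(v_n)-a_n\to0$ if and only if $\liminf\,\pm(a_n-\mathcal I(x))\ge0$.*

(c) *If $F$ is contained in neither $\Gamma_+$ nor $\Gamma_-$, then every real sequence equals $(I(v_n))$ for some needle sequence.*

In (a), the boundary conditions that the needle meets after entering $D$ play no role. For impedance obstacles, (b) shows that the geometric hypothesis of Theorem B is necessary: the possible limits for a grazing needle fill exactly $[\mathcal I(x),\infty]$.

A rate cannot be expressed in terms of $n$, since needle sequences can be reindexed. We use the width of the region where the approximation fails. Put

$$d(y)=\operatorname{dist}(y,\sigma\cup\partial\Omega),\qquad K_\delta=\{y\in\Omega:d(y)\ge\delta\},$$

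$$\omega(v)=\sup\{d(y):y\in\Omega\setminus\{x\},\ |v(y)-G_x(y)|>1\}.$$

Every needle sequence satisfies $0<\omega(v_n)\to0$.

**Theorem 2 (sharp rate).** *Suppose $\ell>0$ and $F\subset\Gamma_\pm$.*

(a) *Every needle sequence satisfies*

$$\liminf_{n\to\infty}\ \omega(v_n)\log\log|I(v_n)|\ \ge\ \frac\pi2\,\ell .$$

(b) *For some needle sequence the limit exists and equals $\pi\ell/2$.*

**Theorem 3 (the entry point from one needle).** *For every needle there are solutions $v^\delta\in H^1(\Omega)$, defined for small $\delta>0$ and depending only on $\Omega,k,\gamma$, with the following property. Whenever $\ell>0$ and $F=\{\gamma(\ell)\}\subset\Gamma_\pm$, the sign of $I(v^\delta)$ is $\pm$ for small $\delta$, and*

$$\ell=\frac2\pi\lim_{\delta\to0}\ \delta\log\log|I(v^\delta)| .$$

*Suppose further that $\gamma(s)=x+s\mathbf e$ and that the ray $\{x+s\mathbf e:s\ge L\}$ misses $\Omega$. Then, with $R=1+\operatorname{diam}\Omega$ and $r=\delta-2\delta^2$, one may take*

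$$v^\delta(y)=\frac1{2\pi i}\int_{R-ir}^{R+ir}G(y-x-\zeta\mathbf e)\,\exp\!\Big(\frac{e^{\pi\zeta/(2r)}-1}{\delta^2}\Big)\frac{d\zeta}{\zeta}, \tag{2}$$

*where $G$ is continued analytically in $\zeta$.*

The condition $F=\{\gamma(\ell)\}$ says that the needle enters $D$ at its first contact with $\overline D$. Theorem 3 concerns exact data; no numerical stability is claimed.

**Sources of the methods.** The energy identities in Section 2 follow [2, 6]. That lower-order terms are negligible along needle sequences is the main idea of [7]. Double-exponential Phragmén–Lindelöf theorems for harmonic functions in an infinite cylinder go back to Evgrafov, Chegis and Arshon [8, 9], and Logunov [10] treats a related problem by reduction to the plane. Section 4 combines the loss rate for analytic continuation along a channel (see Trefethen [11]) with the duality between unique continuation and Runge approximation (see Rüland–Salo [12]). For quantitative pole shifting by chains of discs, see [13]. Formula (2) uses Carleman's classical quenching device. Different explicit needle sequences were given in [3].

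## 2. The indicator as a quadratic form on $D$

Write

$$\mathfrak a_U(u,\phi)=\int_U(\nabla u\cdot\nabla\bar\phi-k^2u\bar\phi),\qquad \mathfrak b(u,\phi)=\mathfrak a_E(u,\phi)-\int_{\Gamma_+}\lambda u\bar\phi ,$$

and $V=\{\phi\in H^1(E):\phi=0\text{ on }\partial\Omega\cup\Gamma_-\}$. The weak solution of (1) has the prescribed Dirichlet data and satisfies $\mathfrak b(u,\phi)=0$ for all $\phi\in V$. Moreover $I(v)=\mathfrak a_\Omega(v,v)-\operatorname{Re}\mathfrak b(u,u)$.

Let $X$ be the Hilbert space of solutions in $H^1(D)$. **An unadorned norm $\|\cdot\|$ is that of $H^1(D)$.** Fix a bounded linear map $\phi\mapsto\tilde\phi$ from $H^1(E)$ to $H^1(D)$ that preserves the trace on $\partial D$.

On $V$, the form $\mathfrak b$ is a compact perturbation of a coercive form. By the Fredholm alternative, each $v\in X$ determines a unique $w\in H^1(E)$ with

$$w=0\text{ on }\partial\Omega,\quad w=-v\text{ on }\Gamma_-,\quad \mathfrak b(w,\phi)=\mathfrak a_D(v,\tilde\phi)+\int_{\Gamma_+}\lambda v\bar\phi\quad(\phi\in V). \tag{3}$$

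The map $v\mapsto w$ is linear and bounded. Define

$$Q(v)=\mathfrak a_D(v,v)-\mathfrak a_E(w,w)+2\operatorname{Re}\mathfrak a_D(v,\tilde w)+\int_{\Gamma_+}(\operatorname{Re}\lambda)|v+w|^2 .$$

Then $Q(v)=q(v,v)$ for a bounded symmetric real-bilinear form $q$ on $X$.

If $v\in H^1(\Omega)$ is a solution, then $\mathfrak a_E(v,\phi)=-\mathfrak a_D(v,\tilde\phi)$ for every $\phi\in H^1(E)$ vanishing on $\partial\Omega$. Hence $u=v+w$ solves (1), and expanding $\mathfrak b(v+w,v+w)$ gives $I(v)=Q(v)$. In particular $\mathcal I(x)=Q(G_x)$ for $x\in E$.

A bounded sequence $(h_n)$ in $X$ *concentrates on* a compact set $Z\subset\partial D$ if every point of $\overline D\setminus Z$ has a neighbourhood $U$ with $\|h_n\|_{H^1(U\cap D)}\to0$. Such a sequence tends weakly to zero.

**Lemma 4.** *If $(h_n)$ concentrates on a compact set $Z\subset\Gamma_\pm$, then $\pm Q(h_n)\ge\|h_n\|^2-o(1)$.*

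*Proof.* The corresponding solutions $w_n$ of (3) tend weakly to zero in $H^1(E)$. By Rellich's theorem and compactness of the trace into $L^2(\partial D)$,

$$Q(h_n)=\|h_n\|^2-\|\nabla w_n\|_{L^2(E)}^2+2\operatorname{Re}\mathfrak a_D(h_n,\tilde w_n)+o(1). \tag{4}$$

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $Z$, with $\operatorname{supp}\chi\cap\partial D\subset\Gamma_\pm$. Then $h_n$ and $\nabla h_n$ tend to zero in $L^2(D\cap\operatorname{supp}(1-\chi))$.

Suppose $Z\subset\Gamma_+$. Extend the trace of $(1-\chi)h_n$ to $r_n\in H^1(E)$, with $r_n=0$ on $\partial\Omega$ and $r_n\to0$ in $H^1(E)$. Then $w_n+r_n\in V$. Testing (3) with it gives $\mathfrak a_D(h_n,\tilde w_n)=\|\nabla w_n\|^2_{L^2(E)}+o(1)$.

Suppose $Z\subset\Gamma_-$. Then $\chi(h_n+\tilde w_n)\in H^1_0(D)$. Since $h_n$ is a solution,

$$\mathfrak a_D(h_n,h_n+\tilde w_n)=\mathfrak a_D\big(h_n,(1-\chi)(h_n+\tilde w_n)\big)\to0 .$$

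Thus $\mathfrak a_D(h_n,\tilde w_n)=-\|h_n\|^2+o(1)$.

In both cases (4) becomes $\pm Q(h_n)=\|h_n\|^2+\|\nabla w_n\|^2_{L^2(E)}+o(1)$. ∎

Since $D$ contains a cone with vertex at each of its boundary points, we also have

$$\int_D|\nabla G_p|^2=\infty\qquad(p\in\partial D). \tag{5}$$

## 3. Every needle sequence grows doubly exponentially

### 3.1 An inequality in a cylinder

Write points of $\mathbb R^m$ as $(y',t)\in\mathbb R^{m-1}\times\mathbb R$.

**Lemma 5.** *Let $0<\beta<\pi/2$, $0\le\kappa\le1/6$, $T_\pm\ge3$ and $A,M_\pm\ge3$. Let $(\Delta+\kappa^2)v=0$ in $\{|y'|<2,\ -T_-<t<T_+\}$. Suppose that $|v|\le A$ where $|y'|>1$, and that $|v|\le M_\pm$ where $\pm t\ge0$. Then, for $|y'|\le1$,*

$$\log|v(y',0)|\le C\big(\log A+e^{-\beta T_-}\log M_-+e^{-\beta T_+}\log M_+\big),\qquad C=C(m,\beta).$$

*Proof.* **Step 1: a planar weighted estimate.** Let $U(t,p)$ be smooth and compactly supported in the strip $|p|<2$. Let $\partial,\bar\partial$ be the complex derivatives in $t+ip$. The Poincaré inequality and Plancherel's theorem give

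$$\|U\|_2\le4\|\nabla U\|_2=8\|\partial U\|_2=8\|\bar\partial U\|_2 .$$

If $\Phi$ is entire, then $e^{\bar\Phi}$ commutes with $\partial$, $e^\Phi$ commutes with $\bar\partial$, and the two have the same modulus. Hence

$$\|e^{\Phi}U\|_2\le8\|e^{\Phi}\partial U\|_2\le64\|e^\Phi\bar\partial\partial U\|_2=16\|e^\Phi\Delta U\|_2 .$$

Since $16\kappa^2\le1/2$, we obtain

$$\|e^\Phi U\|_2\le32\|e^\Phi(\Delta+\kappa^2)U\|_2 . \tag{6}$$

**Step 2: reduction to the plane.** Fix $1<\rho_1<\rho_2<\min\{2,\pi/(2\beta)\}$. Let $\chi(y')$ be a smooth cutoff equal to $1$ for $|y'|\le\rho_1$ and supported in $|y'|\le\rho_2$. Let $\psi(t)$ be a smooth cutoff equal to $1$ on $[2-T_-,T_+-2]$ and supported in $[1-T_-,T_+-1]$, with derivatives bounded independently of $T_\pm$.

Put $u=\chi\psi v$ and $f=(\Delta+\kappa^2)u$. Interior gradient estimates give

$$|f|\le C\Big(A+\sum_\pm M_\pm\mathbf 1_{\{T_\pm-2\le\pm t\le T_\pm-1\}}\Big). \tag{7}$$

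For a unit vector $\vartheta\in\mathbb R^{m-1}$, let $u_\vartheta(t,p)$ be the integral of $u(\cdot,t)$ over the hyperplane $y'\cdot\vartheta=p$. When $m=2$ this means $u(p\vartheta,t)$. Define $f_\vartheta$ in the same way. Both functions are supported in $|p|\le\rho_2$, the function $f_\vartheta$ obeys (7), and

$$(\partial_t^2+\partial_p^2+\kappa^2)u_\vartheta=f_\vartheta .$$

Apply (6) to $u_\vartheta$ with $\Phi=-\tau\cosh(\beta(t+ip))$ and $\tau\ge1$. We have $\operatorname{Re}\Phi=-\tau\cosh(\beta t)\cos(\beta p)$. This is at least $-3\tau$ for $|t|\le1$, and at most $-\tau\cos(\beta\rho_2)\cosh(\beta t)$ for $|p|\le\rho_2$. Since $\cos(\beta\rho_2)>0$, there is $c>0$ with

$$\|u_\vartheta\|_{L^2(|t|\le1)}\le Ce^{3\tau}\Big(A+\sum_\pm M_\pm\exp(-c\tau e^{\beta T_\pm})\Big).$$

Choose $\tau=1+c^{-1}\sum_\pm e^{-\beta T_\pm}\log M_\pm$. The right side is then at most $CAe^{3\tau}$.

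**Step 3: return to $v$.** Let $\hat u$ be the Fourier transform of $u$ in $y'$. For $\xi\in\mathbb R\vartheta$ we have $|\hat u(\xi,t)|\le\int|u_\vartheta(t,p)|\,dp$. Therefore

$$\sup_\xi\int_{-1}^1|\hat u(\xi,t)|\,dt\le CAe^{3\tau}. \tag{8}$$

Fix a radial $\eta\ge0$ in $C_c^\infty(B(0,\rho_1-1))$ with integral $1$. For $z=(z',0)$ with $|z'|\le1$, the mean value property for the Helmholtz equation gives

$$\int u(z+y)\eta(y)\,dy=v(z)\int\eta(y)\cos(\kappa y_1)\,dy .$$

The last integral is at least $1/2$. By Plancherel's theorem in $y'$ and (8), the left side has modulus at most $CAe^{3\tau}\int\sup_t|\hat\eta(\xi,t)|\,d\xi$. Hence $|v(z)|\le CAe^{3\tau}$. Taking logarithms proves the lemma. ∎

### 3.2 Growth along the needle

Let $(v_n)$ be a needle sequence, and let $\delta_n\to0$ with $\delta_n\ge\omega(v_n)$. Call $s\in(0,L)$ *regular* if $\gamma$ is affine near $s$. For regular $s$ and large $n$, let $N_n(s)$ be the maximum of $|v_n|$ on the closed $(m-1)$-disc of radius $\delta_n$ centred at $\gamma(s)$ and perpendicular to the needle.

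**Proposition 6.** *Let $s$ be regular.*

(i) *Every point of $\gamma([0,s))$ has a neighbourhood on which $\sup|v_n|=o(N_n(s))$.*

(ii) $\liminf_n\delta_n\log\log N_n(s)\ge\pi s/2$.

*Proof.* For a small fixed $r>0$, take the open $r$-neighbourhood of $\gamma([0,s])$ and remove the closed half-ball

$$\{y:|y-\gamma(s)|\le r,\ (y-\gamma(s))\cdot\gamma'(s)\ge0\}.$$

Call the result $O_s$. If $r$ is small enough, then $\gamma([0,s))\subset O_s\Subset\Omega$ and $\partial O_s\cap\sigma=\{\gamma(s)\}$. Near $\gamma(s)$, the boundary $\partial O_s$ is the perpendicular hyperplane.

Let $G^0$ be the fundamental solution of $-\Delta$. By decreasing $r$, we may assume $k^2\int_{O_s}|G^0(y-z)|\,dz\le1/3$ for all $y\in\Omega$. The function $v_n-k^2G^0*(\mathbf 1_{O_s}v_n)$ is harmonic in $O_s$ and continuous on its closure. The maximum principle therefore gives

$$\sup_{O_s}|v_n|\le3\sup_{\partial O_s}|v_n| .$$

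For large $n$, every point of $\partial O_s$ outside the disc defining $N_n(s)$ has $d(y)>\delta_n$. At such points $|v_n|\le1+|G_x|\le C$. On the other hand $\sup_{O_s}|v_n|\to\infty$, because $v_n\to G_x$ off $\sigma$ and $G_x$ is unbounded near $x$. Consequently

$$N_n(s)\to\infty,\qquad \max_{\overline{O_s}}|v_n|\le3N_n(s)\quad\text{for large }n. \tag{9}$$

Now let $s_0<s_1<s_2$, where $[s_0,s_2]$ consists of regular points. Consider the cylinder of radius $2\delta_n$ with axis $\gamma((s_0,s_2))$. For large $n$, $d(y)$ equals the distance to the axis throughout this cylinder. The part over $(s_0,s_1]$ lies in $\overline{O_{s_1}}$, and the whole cylinder lies in $O_{s_2}$.

Move $\gamma(s_1)$ to the origin and dilate by $1/\delta_n$. Lemma 5 applies with $A$ independent of $n$ and

$$\kappa=k\delta_n,\quad T_-=\frac{s_1-s_0}{\delta_n},\quad T_+=\frac{s_2-s_1}{\delta_n},\quad M_-=3N_n(s_1),\quad M_+=3N_n(s_2).$$

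It bounds $\log N_n(s_1)$. Since $N_n(s_1)\to\infty$ and $T_-\to\infty$, the terms containing $A$ and $M_-$ can be absorbed on the left. Thus, for each $\beta\in(0,\pi/2)$ and large $n$,

$$\log N_n(s_2)\ge c\,e^{\beta(s_2-s_1)/\delta_n}\log N_n(s_1). \tag{10}$$

In particular $N_n(s_1)=o(N_n(s_2))$. Taking $s_2=s$ and $s_1$ close to $s$, and using (9) at $s_1$, proves (i).

Put $\Theta(s)=\liminf_n\delta_n\log\log N_n(s)$. By (9), $\Theta$ is nonnegative and nondecreasing on the regular points. By (10), $\Theta(s_2)\ge\Theta(s_1)+\frac\pi2(s_2-s_1)$ when $s_1<s_2$ lie in the interior of one edge. There are finitely many edges, so (ii) follows. ∎

### 3.3 Proof of Theorems 1(a) and 2(a)

Let the needle be blocked. We claim that $\|v_n\|\to\infty$ and that $v_n/\|v_n\|$ concentrates on $F$.

If $\ell=0$, then $x\in\partial D$, and $\|v_n\|\to\infty$ by (5) and Fatou's lemma. In this case $\sigma\cap\overline D=F$, and concentration follows from the convergence of $v_n$ off $\sigma$.

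If $\ell>0$, there are regular $s<\ell$, arbitrarily close to $\ell$, with $\gamma(s)\in D$. For each of them, interior estimates give $N_n(s)\le C_s\|v_n\|$ for large $n$. Proposition 6(ii) then yields

$$\liminf_n\delta_n\log\log\|v_n\|\ge\pi\ell/2 . \tag{11}$$

A point of $\overline D\setminus F$ either lies off $\sigma$ or equals $\gamma(s')$ with $s'<\ell$. In the first case $(v_n)$ is bounded near it. In the second, apply Proposition 6(i) with $s\in(s',\ell)$ as above. In both cases $\sup|v_n|=o(\|v_n\|)$ on a neighbourhood of the point in $\Omega$. Interior gradient estimates complete the proof of the claim.

If $F\subset\Gamma_\pm$, Lemma 4 now gives, for large $n$,

$$\tfrac12\|v_n\|^2\le\pm I(v_n)\le C\|v_n\|^2 . \tag{12}$$

This proves Theorem 1(a). Together with (11) for $\delta_n=\omega(v_n)$, it proves Theorem 2(a). ∎

## 4. Moving the pole at optimal cost

We use two standard facts about harmonic functions.

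**(H1)** For $0<\rho\le1/2$ there are $C$ and $\alpha\in(0,1]$ with the following property. If $h$ is harmonic with $|h|\le1$ in $B(0,1)$, and $|h|\le\varepsilon$ on a ball of radius $\rho$ contained in $B(0,1/2)$, then $|h|\le C\varepsilon^\alpha$ on $B(0,1/2)$. This follows by iterating the three-balls inequality; see [14].

**(H2)** Let $h$ be bounded and harmonic in $B(z,R)$, and let $\mathbf e$ be a unit vector. Then $t\mapsto h(z+t\mathbf e)$ extends holomorphically to $|\zeta|<R$. For $b<1$, the extension is bounded by $C_b\sup|h|$ on $|\zeta|\le bR$. Indeed, in the expansion of $h$ into homogeneous harmonic polynomials, the term of degree $j$ is bounded on the ball by a polynomial in $j$ times $\sup|h|$; see [15, Chapter 5].

**Lemma 7.** *Let $\beta>\pi/2$ and $0<\rho\le1/2$. There are $C\ge1\ge c>0$, depending only on $m,\beta,\rho$, with the following property. Let $kr\le1$, let $\mathcal T$ be the open $r$-neighbourhood of a segment $[z_0,z_1]$ of length $l>0$, and let $B'\subset B(z_1,r/2)$ be a ball of radius $\rho r$. Every solution $h$ in $\mathcal T$ with $|h|\le1$ satisfies*

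$$\sup_{B(z_0,r/2)}|h|\le C\big(\sup_{B'}|h|\big)^\theta,\qquad\theta=c\,e^{-\beta l/r}.$$

*Proof.* The function $h(y)e^{ky_{m+1}-1}$ is harmonic and bounded by $1$ in the $r$-neighbourhood of the segment in $\mathbb R^{m+1}$. We may therefore assume that $h$ is harmonic, and by scaling that $r=1$. Put $\varepsilon=\sup_{B'}|h|$. If $\varepsilon=0$ then $h=0$, so assume $\varepsilon>0$.

Choose $\eta\in(0,1/6)$ so small that $b=1-3\eta$ satisfies $\beta':=\pi/(2b)\le\beta$. Fix $z\in B(z_0,\eta)$ and put $g(t)=h(z+t\mathbf e)$, where $\mathbf e=(z_1-z_0)/l$.

Apply (H2) in the balls $B(z+t\mathbf e,1-\eta)$, $0\le t\le l$. The extensions agree on overlaps, because they agree on real intervals. So $g$ is holomorphic where $\operatorname{dist}(\zeta,[0,l])<1-\eta$, and $|g|\le C_1$ where this distance is at most $1-2\eta$.

By (H1), $|h|\le C\varepsilon^\alpha$ on $B(z_1,1/2)\supset B(z+l\mathbf e,1/3)$. By (H2), $|g|\le C\varepsilon^\alpha$ for $|\zeta-l|\le1/4$. Hadamard's three-circles theorem gives $|g|\le C_2\varepsilon^{\alpha'}$ for $|\zeta-l|\le b$, with $\alpha'>0$ and $C_2\ge C_1$.

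It follows that, on the boundary of the rectangle $-\eta\le t\le l$, $|p|\le b$,

$$\log\frac{|g(t+ip)|}{C_2}\le\alpha'(\log\varepsilon)\,\frac{\sinh(\beta'(t+\eta))}{\sinh(\beta'(l+\eta))}\cos(\beta'p).$$

The left side is subharmonic and the right side is harmonic, so the inequality holds at $0$. Thus $|h|\le C_2\varepsilon^{c\exp(-\beta l)}$ on $B(z_0,\eta)$. A second application of (H1) finishes the proof. ∎

For a complex measure $\mu$ of total variation $|\mu|$, put $S(\mu)=\delta^{-1}+\log^+|\mu|$.

**Lemma 8.** *Fix $\beta$, $\rho$ and $[z_0,z_1]$ as in Lemma 7. For all sufficiently small $\delta$, with $r=\delta-\delta^2$, the following holds. For every measure $\mu$ on $\overline B(z_0,r/2)$ and every ball $B'\subset B(z_1,r/2)$ of radius $\rho r$, there is a measure $\mu'$ on $\overline{B'}$ such that*

$$S(\mu')\le Ce^{\beta l/\delta}S(\mu),$$

$$|G*(\mu-\mu')(y)|\le\delta^2\quad\text{if }y\in\Omega\text{ and }\operatorname{dist}(y,[z_0,z_1])\ge\delta .$$

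*Here $C$ is independent of $\delta$, $\mu$ and $B'$.*

*Proof.* Let $C,\theta$ be as in Lemma 7. Put $\varepsilon=e^{-S(\mu)}$ and $M=(C/\varepsilon)^{1/\theta}$. For all $t\ge0$ we have $Ct^\theta=\varepsilon(Mt)^\theta\le\varepsilon+Mt$. Hence every bounded solution $h$ in $\mathcal T$ satisfies

$$\Big|\int h\,d\mu\Big|\le|\mu|\Big(\varepsilon\sup_{\mathcal T}|h|+M\sup_{B'}|h|\Big).$$

Regard $h\mapsto\int h\,d\mu$ as a functional on the pairs $(h,h|_{\overline{B'}})\in C_b(\mathcal T)\oplus C(\overline{B'})$. Extend it by the Hahn–Banach theorem, keeping this bound. The second component of the extension is a measure $\mu'$ with

$$|\mu'|\le M|\mu|,\qquad\Big|\int h\,d(\mu-\mu')\Big|\le\varepsilon|\mu|\sup_{\mathcal T}|h|\le e^{-1/\delta}\sup_{\mathcal T}|h| .$$

The first inequality gives $S(\mu')\le C\theta^{-1}S(\mu)$, and $1/r\le1/\delta+2$. In the second take $h=G(y-\cdot)$. Since $\operatorname{dist}(y,\mathcal T)\ge\delta^2$, we have $\sup_{\mathcal T}|h|\le C\delta^{-2m}$, and the conclusion follows for small $\delta$. ∎

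Put $d_s(y)=\operatorname{dist}(y,\gamma([s,L])\cup\partial\Omega)$, so that $d_0=d$.

**Proposition 9.** *There are solutions $v^\delta$ near $\overline\Omega$, depending only on $\Omega,k,\gamma$, and numbers $\epsilon(\delta)\to0$, such that for small $\delta$*

$$|v^\delta-G_x|\le\delta\quad\text{on }K_\delta, \tag{13}$$

$$|v^\delta(y)|\le\exp\exp\frac{\pi s/2+\epsilon(\delta)}{\delta}\quad\text{if }y\in\Omega,\ 0\le s\le L,\ d_s(y)\ge\delta. \tag{14}$$

*For the straight needles of Theorem 3, formula (2) defines such a family.*

*Proof.* **General needles.** Using an exterior cone of $\Omega$, extend $\gamma$ by a segment $\gamma((L,L'])$ lying outside $\overline\Omega$. For $y\in\Omega$ we then have $\operatorname{dist}(y,\gamma([s,L']))\ge d_s(y)$.

Fix $\epsilon>0$. Choose $\beta>\pi/2$ and a partition $0=s_0<\dots<s_J=L'$, containing all corners, such that

$$\beta s_i\le\pi s_{i-1}/2+\epsilon/2\qquad(1\le i\le J).$$

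Let $\mu_0$ be the unit mass at $x$. Apply Lemma 8 successively with $\rho=1/2$. This gives measures $\mu_i$ on $\overline B(\gamma(s_i),r/2)$ with

$$S(\mu_i)\le C_\epsilon\,\delta^{-1}e^{\beta s_i/\delta}. \tag{15}$$

For small $\delta$, the function $v=G*\mu_J$ is a solution near $\overline\Omega$. Summing the errors gives $|v-G_x|\le J\delta^2\le\delta$ on $K_\delta$.

Suppose $d_s(y)\ge\delta$ and $s_{i-1}\le s\le s_i$. Summing only the errors after step $i$ gives

$$|v(y)|\le\delta+|G*\mu_i(y)|\le\delta+C\delta^{-m}|\mu_i| .$$

By (15), this proves (14) with $\epsilon$ in place of $\epsilon(\delta)$, for all $\delta$ below a threshold depending on $\epsilon$. Let $\epsilon$ tend to zero sufficiently slowly with $\delta$.

**Formula (2).** Now $r=\delta-2\delta^2$. Write $G(y)=g(y\cdot y)$. The function $g(z)$ is holomorphic for $\operatorname{Re}z>0$ and satisfies $4zg''+2mg'+k^2g=0$ there. For bounded $z$ in this half-plane, $|g(z)|\le C|z|^{-m}$.

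By definition $G(y-x-\zeta\mathbf e)=g(z)$, where $z=\sum_j(y-x-\zeta\mathbf e)_j^2$. We have

$$\operatorname{Re}z=|y-x-(\operatorname{Re}\zeta)\mathbf e|^2-(\operatorname{Im}\zeta)^2 .$$

This is positive on the path in (2) for $y$ near $\overline\Omega$, so $v^\delta$ is a solution there.

If $d_s(y)\ge\delta$, then on the rectangle $s-\delta^2\le\operatorname{Re}\zeta\le R$, $|\operatorname{Im}\zeta|\le r$, we have $\operatorname{Re}z\ge(\delta-\delta^2)^2-r^2\ge\delta^3$. Hence $G(y-x-\zeta\mathbf e)$ is holomorphic in $\zeta$ and bounded by $C\delta^{-3m}$ on this rectangle.

The exponential factor in (2) equals $1$ at $\zeta=0$. Its modulus is $e^{-1/\delta^2}$ on $\operatorname{Im}\zeta=\pm r$. On $\operatorname{Re}\zeta=-\delta^2$ its modulus is at most $\exp(-\delta^{-2}(1-e^{-\pi\delta/2}))\le e^{-1/\delta}$. Cauchy's formula on the rectangle with $s=0$ gives (13).

For general $s$, move the vertical path to $\operatorname{Re}\zeta=s+\delta$. Including the two horizontal sides, we obtain

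$$|v^\delta(y)|\le C\delta^{-3m-1}\exp\big(\delta^{-2}e^{\pi(s+\delta)/(2r)}\big).$$

This is (14) with $\epsilon(\delta)=O(\delta\log(1/\delta))$. ∎

**Proof of Theorem 3.** Let $\delta_n\to0$. By (13), $v_n=v^{\delta_n}$ is a needle sequence with $\omega(v_n)\le\delta_n$. So (11) and (12) apply.

For $s\in(\ell,L)$, the hypothesis $F=\{\gamma(\ell)\}$ makes $d_s$ bounded below by a positive constant near $\overline D$. By (14) and interior estimates, $\limsup\delta_n\log\log\|v_n\|\le\pi s/2$. Let $s\downarrow\ell$ and combine this with (11) and (12). ∎

## 5. Approximation beside the obstacle

**Lemma 10.** *Let $\delta>0$ and $K=K_\delta\cup\overline D$. There are a component $P$ of $\mathbb R^m\setminus K$ and an open neighbourhood $U$ of $\gamma([\ell,L])$ such that $U\cap K_\delta=\emptyset$ and $U\setminus\overline D\subset P$.*

*If $\mu$ is a measure with compact support in $P$, then $G*\mu$ can be approximated uniformly on $K$, together with its gradient, by solutions defined near $\overline\Omega$.*

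*Proof.* Let $p\in\gamma([\ell,L])$. Then $p\notin D\cup K_\delta$. Since $\partial D$ is Lipschitz, $p$ has an open neighbourhood $U_p$, disjoint from $K_\delta$, such that $U_p\setminus\overline D$ is nonempty and connected. Let $P_p$ be the component of $\mathbb R^m\setminus K$ that contains $U_p\setminus\overline D$.

If $p'\in U_p$ is another point of the arc, then $U_p\cap U_{p'}$ is a neighbourhood of $p'\notin D$. It therefore contains points outside $\overline D$, and so $P_{p'}=P_p$. Since the arc is connected, all the $P_p$ equal one component $P$. Put $U=\bigcup_pU_p$. As $P$ contains a neighbourhood of $\gamma(L)$, it contains a nonempty open set outside $\overline\Omega$.

Identify a function $h$ with $(h,\nabla h)|_K\in C(K)^{m+1}$. Let $\Xi$ be a continuous functional on this space that annihilates $G_z$ for all $z\notin\overline\Omega$. The function $z\mapsto\Xi(G_z)$ is real analytic off $K$, so it vanishes on $P$. By Fubini's theorem, $\Xi(G*\mu)=0$. The Hahn–Banach theorem gives the approximation. ∎

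**Proof of Theorem 2(b).** Fix $\epsilon>0$. Repeat the general construction of Proposition 9 with a partition that contains $\ell=s_j$. We stop at step $j$ and change the target ball in that step.

Take an open exterior cone of $D$ with vertex $\gamma(\ell)$, and intersect it with $B(\gamma(\ell),r/2)$. For small $\delta$, this truncated cone is connected, misses $K_\delta\cup\overline D$, and meets $U$. Hence it lies in $P$. It contains a ball of radius $2\rho r$, with $\rho>0$ independent of $\delta$. Use the concentric ball of radius $\rho r$ as $B'$ in step $j$.

The measure $\mu_j$ then has compact support in $P$, at distance at least $\rho r$ from $D$, and it satisfies (15). Moreover

$$|G*\mu_j-G_x|\le j\delta^2\ \text{ on }K_\delta,\qquad\|G*\mu_j\|\le C\delta^{-m}|\mu_j| .$$

For small $\delta$, Lemma 10 gives a solution $v\in H^1(\Omega)$ with

$$|v-G_x|\le\delta\ \text{ on }K_\delta,\qquad\|v\|\le\exp\exp\frac{\pi\ell/2+\epsilon}{\delta}.$$

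Take $\epsilon=1/n$ and sufficiently small $\delta=\delta_n\to0$. This yields a needle sequence with $\omega(v_n)\le\delta_n$. By (12), $\limsup\omega(v_n)\log\log|I(v_n)|\le\pi\ell/2$. Theorem 2(a) supplies the matching lower bound. ∎

**Lemma 11.** *Suppose $F\cap\overline{\Gamma_\pm}\ne\emptyset$. Let $v\in H^1(\Omega)$ be a solution, let $\delta>0$, and let $a\in\mathbb R$ satisfy $\pm(a-I(v))\ge0$. Then there is a solution $v'\in H^1(\Omega)$ with $I(v')=a$ and $|v'-v|\le\delta$ on $K_\delta$.*

*Proof.* With $U$ as in Lemma 10, choose $p\in U\cap\Gamma_\pm$ and points $z_j\in U\setminus\overline D$ tending to $p$. Since $p\notin K_\delta$, there is $t>0$ such that $|tG_{z_j}|\le\delta/2$ on $K_\delta$ for all $j$.

By (5) and Fatou's lemma, $\|v+tG_{z_j}\|\to\infty$. After normalization, these functions concentrate on $\{p\}$. Lemma 4 gives $Q(v+tG_{z_j})\to\pm\infty$.

Fix a large $j$ and approximate $tG_{z_j}$ by Lemma 10. We obtain a solution $h\in H^1(\Omega)$ with $|h|\le\delta$ on $K_\delta$ and $\pm(I(v+h)-a)>0$. By continuity, $I(v+\tau h)=a$ for some $\tau\in[0,1]$. ∎

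**Proof of Theorem 1(c).** Since $\partial D\setminus\Gamma_\mp=\overline{\Gamma_\pm}$, the set $F$ meets both $\overline{\Gamma_+}$ and $\overline{\Gamma_-}$. Lemma 11 therefore allows every real value $a$. Take any needle sequence; one exists by Proposition 9. Apply the lemma to its $n$-th term, with $\delta=1/n$ and with $a$ the $n$-th prescribed value. The modified sequence is again a needle sequence. ∎

**Proof of Theorem 1(b).** Here $\ell=0$, $x\notin\overline D$ and $\sigma\cap\overline D=F$.

*Necessity.* Let $(v_n)$ be a needle sequence and put $h_n=v_n-G_x\in X$. Every subsequence has a further subsequence along which $\|h_n\|$ either tends to infinity or is bounded.

In the first case, $v_n/\|v_n\|$ concentrates on $F$, and $I(v_n)\to\pm\infty$ by Lemma 4. In the second case, $h_n$ concentrates on $F$, so $q(G_x,h_n)\to0$ and

$$\pm\big(I(v_n)-\mathcal I(x)\big)=\pm2q(G_x,h_n)\pm Q(h_n)\ge\|h_n\|^2-o(1).$$

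Hence $\liminf\,\pm(I(v_n)-\mathcal I(x))\ge0$.

*Sufficiency.* In Lemma 10 we have $x\in U\setminus\overline D\subset P$. Apply that lemma to the unit mass at $x$, with $\delta=1/n$ and error at most $1/n$. This gives a needle sequence with $v_n^0\to G_x$ in $X$, so $I(v_n^0)\to\mathcal I(x)$.

Put $a_n'=\max\{a_n,I(v_n^0)\}$ for the upper sign, and $a_n'=\min\{a_n,I(v_n^0)\}$ for the lower sign. The hypothesis on $(a_n)$ gives $a_n'-a_n\to0$. Lemma 11, applied to $v_n^0$ with $\delta=1/n$, produces a needle sequence with $I(v_n)=a_n'$. ∎
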